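\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\pmod}[1]{\,(\mathrm{mod}\,#1)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\DeclareMathOperator{\lcm}{lcm}

\title{Linnik's theorem for Carmichael numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every reduced residue class to every modulus $q$ contains a Carmichael number of size $O_\epsilon(q^{8+\epsilon})$. Any residue class that contains a Carmichael number at all contains one of size $O_\epsilon(q^{9+\epsilon})$. Both bounds come from a single estimate that is uniform in progressions and short intervals. The main inputs are the recently announced proof of the Riemann hypothesis for Dirichlet $L$-functions and the distribution of primes to well-factorable moduli beyond the square-root barrier.
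\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Main result}
A composite integer $n$ is a Carmichael number if $b^n\equiv b\pmod{n}$ for every integer $b$. By Korselt's criterion, this happens exactly when $n$ is squarefree and $p-1\mid n-1$ for every prime $p\mid n$. Linnik \cite{Linnik} proved that the least prime in a reduced class $a\pmod{q}$ is bounded by a fixed power of $q$. Every reduced class also contains Carmichael numbers, by a theorem of Wright \cite{Wright}, so one can ask whether there is always a Carmichael number $n$ with
\begin{equation}
\label{eqn:question}
n\equiv a\pmod{q},\qquad n\ll q^{O(1)}.
\end{equation}

Earlier constructions, which we review in Section \ref{subsec:literature}, are designed for a fixed modulus. As far as we know, \eqref{eqn:question} has not been proved before, even under the generalized Riemann hypothesis (GRH). The difficulty is that the modulus restricts the available prime factors. If a prime $\ell$ divides $q$ but not $a-1$, then no prime factor of $n$ can be $1\pmod{\ell}$. The primes that one can use form a very sparse set, and such a set may correlate with some Dirichlet characters. We prove \eqref{eqn:question} in the following form, which also covers short intervals and classes that are not reduced.

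\begin{theorem}
\label{thm:main}
For all $\epsilon>0$, there is a constant $c_1=c_1(\epsilon)$ with the following property. Let $q\geq 1$, and let $a\pmod{q}$ be a residue class that contains an odd prime or a Carmichael number. If $x\geq c_1$, $0<h\leq x$, and
\[
x\geq \gcd(a,q)\Big(\frac{qx}{h}\Big)^{8+\epsilon},
\]
then the number $N(x,h;q,a)$ of Carmichael numbers $n\equiv a\pmod{q}$ in $(x-h,x]$ satisfies
\[
N(x,h;q,a)\geq \frac{h}{qx}\Big(\frac{x}{\gcd(a,q)}\Big)^{5/8-\epsilon}.
\]
\end{theorem}

\begin{remark}
\label{rem:inputs}
The proof uses two recent results as black boxes, and we cite both from preprints. The first is GRH for Dirichlet $L$-functions. Alp\"oge \cite{Alpoge} announced a formalized proof in November 2026, and written proofs appear in \cite{Liu1} and \cite[Cor 1.2]{Liu2}. The second is Pascadi's exponent of distribution $\frac58$ \cite{Pascadi}. A reader who prefers not to rely on the first may read Theorem \ref{thm:main} and its corollaries as conditional on GRH. Replacing the second by Maynard's earlier theorem \cite{Maynard} changes the exponents $8$ and $\frac58$ to $10$ and $\frac35$. Theorem \ref{thm:flexible} states exactly what is needed, and its proof depends on none of these works.
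\end{remark}

\begin{remark}
The hypothesis on the class is necessary for the conclusion. Every reduced class satisfies it, by Dirichlet's theorem. We assume nothing about the size of the prime or Carmichael number that the class is known to contain.
\end{remark}

The choice $h=x=\max\{c_1,\gcd(a,q)q^{8+\epsilon}\}$ gives the analogue of Linnik's theorem.

\begin{corollary}
\label{cor:linnik}
Let $\epsilon>0$ and $q\geq 1$.
\begin{enumerate}
\item If $\gcd(a,q)=1$, then there is a Carmichael number $n\equiv a\pmod{q}$ with $n\ll_\epsilon q^{8+\epsilon}$.
\item If any Carmichael number is congruent to $a\pmod{q}$, then the least one is $\ll_\epsilon q^{9+\epsilon}$.
\item Every odd prime $p$ divides a Carmichael number $n\ll_\epsilon p^{9+\epsilon}$.
\end{enumerate}
\end{corollary}

\subsection{Connections with earlier results}
\label{subsec:literature}

Alford, Granville, and Pomerance \cite{AGP} proved that there are infinitely many Carmichael numbers, building on a heuristic of Erd\H{o}s \cite{Erdos}. Banks and Pomerance \cite{BP} extended this to reduced residue classes under a strong conjecture on the least prime in a progression. Matom\"aki \cite{Matomaki} removed the conjecture when $a$ is a square modulo $q$, and Wright \cite{Wright} removed it in general. Pomerance \cite{Pomerance} then showed that a fixed reduced class contains at least $x^{1/(6\log\log\log x)}$ Carmichael numbers up to $x$, once $x$ is large in terms of $q$.

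The results closest to Theorem \ref{thm:main} that we know of are due to Larsen. He proved in \cite{Larsen2} that every residue class contains either no Carmichael numbers or infinitely many. He proved in \cite{Larsen1} that $(x,x+x/(\log x)^{1/2-\epsilon}]$ contains Carmichael numbers for all large $x$. Theorem \ref{thm:main} implies both statements. It gives $x^{5/8-o(1)}$ Carmichael numbers up to $x$ in any fixed class that contains one, and it permits $h=x^{7/8+\epsilon}$ when $q=1$. We have not tried to optimize the exponents for fixed $q$, and we claim no record there. The purpose of the theorem is to let $q$ be a power of $x$ with no exceptional moduli or classes.

\subsection*{Organization}
Section \ref{sec:main_proof} contains a density estimate for the characters that correlate with a sparse set of primes. It also states a general existence theorem (Theorem \ref{thm:flexible}) and deduces Theorem \ref{thm:main} from it. Section \ref{sec:further} gives two more consequences and compares our method with that of \cite{AGP}. The proof of Theorem \ref{thm:flexible} occupies Section \ref{sec:flexible}.

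\section{Proof of Theorem \ref{thm:main}}
\label{sec:main_proof}

The letters $p$ and $\ell$ denote primes, and $\cL=\log x$. Following Maynard \cite{Maynard}, we call a sequence $\gamma$ \emph{triply well-factorable of level $D$} if, whenever $D=D_1D_2D_3$ with all $D_i\geq 1$, we can write $\gamma=\gamma_1*\gamma_2*\gamma_3$ with $|\gamma_i|\leq 1$ and $\gamma_i$ supported on $[1,D_i]$. For $\frac12\leq\beta<1$ and $0<\theta\leq 1$, consider the following statements.

\begin{itemize}
\item[$\mathrm{Z}(\beta)$:] No Dirichlet $L$-function has a zero with $\re(s)>\beta$.
\item[$\mathrm{D}(\theta)$:] For all $\epsilon,B>0$ and all triply well-factorable $\gamma$ of level $D\leq y^{\theta-\epsilon}$,
\[
\sum_{d}\gamma(d)\Big(\pi(y;d,1)-\frac{\pi(y)}{\varphi(d)}\Big)\ll_{\epsilon,B}\frac{y}{(\log y)^B}.
\]
\end{itemize}

From now on, implied constants may depend on $\beta$, $\theta$, $\epsilon$, and a parameter $\delta$ introduced later. We take $x$ to be large in terms of these quantities. The notation $o(\cdot)$ refers to $x\to\infty$ and is uniform in all other variables. We need the following standard consequence of $\mathrm{Z}(\beta)$.

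\begin{lemma}
\label{lem:pnt}
Assume $\mathrm{Z}(\beta)$. If $\chi$ is a character of modulus at most $x^3$, $|t|\leq x^3$, and $2\leq Y\leq 2x$, then
\[
\sum_{p\leq Y}\chi(p)p^{it}\log p=\one_{\chi\textup{ principal}}\frac{Y^{1+it}}{1+it}+O(Y^{\beta}\cL^3).
\]
\end{lemma}

\begin{proof}
We may assume that $Y$ is large. At a cost of $O(\cL+Y^{1/2})$, we may also assume that $\chi$ is primitive and include the prime powers. Choose $H\in[Y,Y+2]$ with $|H-|t||\geq 1$, and apply Perron's formula to $-\frac{L'}{L}(s-it,\chi)$ at height $H$. The truncation error is $O((\log Y)^2)$. Move the contour to $\re(s)=\beta+1/\log Y$. By $\mathrm{Z}(\beta)$ and the partial fraction expansion in \cite[Ch. 15--16]{Davenport}, the logarithmic derivative is $O(\cL\log Y)$ on the three new sides. They therefore contribute $O(Y^\beta\cL(\log Y)^2)$. If $\chi$ is trivial and $|t|<H$, then the pole at $s=1+it$ gives the main term. If $|t|>H$, then the main term is $O(1)$.
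\end{proof}

Let $\Omega$ be the set of pairs $(\chi,t)$ where $|t|\leq x^2$ and $\chi$ is a primitive character, possibly trivial, of conductor at most $x$. We give $\Omega$ the product of counting measure and Lebesgue measure. For a finite nonempty set of primes $P$, define
\[
F_P(\chi,t):=\frac{1}{|P|}\sum_{p\in P}\chi(p)p^{it}.
\]
The following density estimate is proved by the method of Hal\'asz and Tur\'an \cite{HT}. We will apply it when $y$ is a power of $\log x$, so the exceptional set will be tiny compared with $\Omega$.

\begin{theorem}
\label{thm:density}
Assume $\mathrm{Z}(\beta)$. Let $2\leq y\leq x$, let $P$ be a set of primes $p\leq y$, and let $\Delta>0$ satisfy $\Delta^2|P|\geq y^\beta\cL^4$. Then the set of $(\chi,t)\in\Omega$ with $|F_P(\chi,t)|>\Delta$ has measure at most $2y^2$.
\end{theorem}

\begin{proof}
Let $(\chi_1,t_1),\ldots,(\chi_R,t_R)$ be points of this set such that $|t_j-t_k|\geq y$ whenever $j\neq k$ and $\chi_j=\chi_k$. There are complex numbers $z_j$ of modulus $1$ such that
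\[
R\Delta|P|\leq\sum_{p\in P}\Big|\sum_{j=1}^R z_j\chi_j(p)p^{it_j}\Big|.
\]
Apply the Cauchy--Schwarz inequality and extend the sum to all $p\leq y$. The character $\chi_j\overline{\chi}_k$ is principal only when $\chi_j=\chi_k$, and then the main term in Lemma \ref{lem:pnt} is $O(1)$ unless $j=k$. Hence
\[
R^2\Delta^2|P|\ll\sum_{j,k}\Big|\sum_{p\leq y}\chi_j\overline{\chi}_k(p)p^{i(t_j-t_k)}\log p\Big|\ll Ry+R^2y^\beta\cL^3.
\]
The left side absorbs the last term, so $R\ll y/\cL^4$, and thus $R\leq y$. If the system of points is maximal, then the sets $\{\chi_j\}\times(t_j-y,t_j+y)$ cover the set in question.
\end{proof}

Theorem \ref{thm:density} leads to the following result, in which the exponent is an explicit function of the zero-free half-plane and the level of distribution.

\begin{theorem}
\label{thm:flexible}
Let $\frac12\leq\beta<\theta\leq 1$, assume $\mathrm{Z}(\beta)$ and $\mathrm{D}(\theta)$, and define
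\[
\kappa:=\frac{2(1-\beta)}{\theta-\beta}.
\]
For all $\epsilon>0$, there is a constant $c_2=c_2(\beta,\theta,\epsilon)$ with the following property. If the class $a\pmod{q}$ contains an odd prime or a Carmichael number, $x\geq c_2$, $0<h\leq x$, and
\begin{equation}
\label{eqn:range}
x\geq\gcd(a,q)\Big(\frac{qx}{h}\Big)^{\kappa+\epsilon},
\end{equation}
then
\[
N(x,h;q,a)\geq\frac{h}{qx}\Big(\frac{x}{\gcd(a,q)}\Big)^{\theta-\epsilon}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The statement $\mathrm{Z}(\frac12)$ is GRH for Dirichlet $L$-functions \cite{Alpoge,Liu1,Liu2}. The statement $\mathrm{D}(\frac58)$ is Pascadi's theorem on triply well-factorable weights \cite{Pascadi}, with residue $1$. These values give $\kappa=8$ in Theorem \ref{thm:flexible}.
\end{proof}

Maynard \cite[Thm 1.1]{Maynard} proved $\mathrm{D}(\frac35)$, which gives $\kappa=10$, as asserted in Remark \ref{rem:inputs}. Note also that \eqref{eqn:question} does not need the full strength of GRH, since $\mathrm{Z}(\beta)$ for any $\beta<\frac58$ makes $\kappa$ finite.

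\section{Further consequences}
\label{sec:further}

\subsection{A larger level of distribution}
The Elliott--Halberstam conjecture implies $\mathrm{D}(1)$. When $\theta=1$, we have $\kappa=2$ for every $\beta<1$, so the zero-free half-plane $\re(s)>\frac78$ of OpenAI \cite{OpenAI} can replace GRH. Theorem \ref{thm:flexible} then reaches the range that GRH gives for the primes themselves.

\begin{corollary}
Assume the Elliott--Halberstam conjecture, and let $\epsilon>0$. If $x$ is large in terms of $\epsilon$, $\gcd(a,q)=1$, and $qx^{1/2+\epsilon}\leq h\leq x$, then $N(x,h;q,a)\geq (h/q)x^{-\epsilon}$.
\end{corollary}

\subsection{Prescribed digits}
Since Theorem \ref{thm:main} is uniform in $q$ and $h$ together, it can fix digits at both ends of a Carmichael number.

\begin{corollary}
Let $b\geq 2$ and $\epsilon>0$, and let $K$ be large in terms of $b$ and $\epsilon$. Let $K_1,K_2\geq 1$ satisfy $K_1+K_2\leq(\frac18-\epsilon)K$. Prescribe $K_1$ leading and $K_2$ trailing digits in base $b$, with the first digit nonzero and the last digit coprime to $b$. Then some Carmichael number with $K$ digits has the prescribed digits.
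\end{corollary}

\begin{proof}
The trailing digits define a reduced class modulo $q=b^{K_2}$. The leading digits define an interval $(x-h,x]$ with $h=b^{K-K_1}$ and $b^{K-1}\leq x<b^K$. Since $(qx/h)^{8+\epsilon}\leq b^{(K_1+K_2)(8+\epsilon)}\leq b^{K-1}$, Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Comparison with work of Alford, Granville, and Pomerance}
We start from the plan of Erd\H{o}s \cite{Erdos} that underlies \cite{AGP}. One finds many primes $p$ for which $p-1$ divides a common integer $L$, and then seeks a product of them that is $1\pmod{L}$. As in \cite{AGP}, the primes come from a pigeonhole argument of Prachar \cite{Prachar}. In \cite{AGP}, the product comes from a combinatorial theorem on zero sums in abelian groups. Such a theorem must allow as many terms as the exponent of the group, which is $q-1$ for $(\mathbb{Z}/q\mathbb{Z})^\times$ when $q$ is prime. An integer of size $q^{O(1)}$ has only $O(\log q)$ prime factors.

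We count products with characters instead. Our primes form a set of about $y^{\theta}$ primes up to $y=(\log x)^{A}$. Because $\theta>\beta$, Theorem \ref{thm:density} shows that only a few characters correlate with this set. We cannot exclude these characters, so we damp them with a short list of auxiliary primes, chosen at random in the spirit of Erd\H{o}s and R\'enyi \cite{ER}. Each auxiliary prime $p$ adds $p-1$ to the modulus and so brings in new characters. This causes no circularity, because Theorem \ref{thm:density} treats all conductors up to $x$ at once, before the auxiliary primes are chosen.

\section{A flexible existence theorem: Proof of Theorem \ref{thm:flexible}}
\label{sec:flexible}

For a multiple $W$ of $6$ and $e\in\{2,4,6\}$, define
\[
\cP_e(W):=\{p\colon p\nmid W,~e\mid p-1,~\gcd((p-1)/e,W)=1\}.
\]
The primes in $\cP_2(W)$, $\cP_4(W)$, and $\cP_6(W)$ are congruent to $11$, $5$, and $7\pmod{12}$, respectively. We first prove two lemmas about these sets.

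Both use the fundamental lemma of sieve theory \cite[Ch. 6]{IK} in the following form. There is an absolute constant $s_0\geq 1$ such that if $z\geq 5$ and $\Pi$ is a product of distinct primes from $[5,z]$, then there are weights $\lambda^{\pm}(d)\in[-1,1]$, supported on divisors $d\leq z^{s_0}$ of $\Pi$, with
\begin{equation}
\label{eqn:sieve}
\sum_{d\mid n}\lambda^-(d)\leq\one_{\gcd(n,\Pi)=1}\leq\sum_{d\mid n}\lambda^+(d),\qquad \Big|\sum_d\frac{\lambda^{\pm}(d)}{\varphi(d)}-V\Big|\leq\frac{V}{100}.
\end{equation}
Here $V=\prod_{\ell\mid\Pi}(1-\frac{1}{\ell-1})\gg 1/\log z$.

\begin{lemma}
\label{lem:supply}
Assume $\mathrm{D}(\theta)$. Let $0<\delta<\theta$, $A=(24s_0+16)/\delta$, and $y=\cL^A$. If $W\leq x^2$ is a multiple of $6$, then there is a set $P\subseteq\cP_2(W)\cap(y/2,y]$ such that
\[
|P|\geq y^{\theta-\delta},\qquad \lcm\{p-1\colon p\in P\}=x^{o(1)}.
\]
\end{lemma}

\begin{proof}
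The product of the primes in $(3\cL,6\cL]$ is $x^{3+o(1)}$. We can therefore choose a set $\cQ$ of $\lfloor\cL/(\log\cL)^2\rfloor$ primes in this interval that do not divide $W$. Put $r=\lfloor(\theta-\delta/2)A\rfloor$, and let $\nu$ be the $r$-fold Dirichlet convolution of $\one_{\cQ}$, so that $0\leq\nu\leq r!$. Let $z=\cL^2$, and let $\Pi$ be the product of the prime factors of $W$ in $[5,z]$. Define
\[
\lambda':=\lambda^-*(\one_{\{1\}}-\one_{\{3\}})*(\one_{\{1\}}-\one_{\{4\}}),\qquad \gamma:=\nu*\lambda'.
\]
Then $|\lambda'|\leq 1$, and $\lambda'$ is supported on integers up to $D_0=12\cL^{2s_0}$ that have no prime factor in $\cQ$.

We claim that $\gamma/(r!)^3$ is triply well-factorable of level $D=(6\cL)^{r+3}D_0^3$. Given $D=D_1D_2D_3$, the largest $D_i$ is at least $D_0$. Assign $\lambda'$ to that factor and divide the factor by $D_0$. The resulting numbers $D_i'\geq 1$ have product at least $(6\cL)^{r+3}$, so $\sum_i\lfloor\log D_i'/\log(6\cL)\rfloor\geq r$. There is thus room to distribute the $r$ copies of $\one_{\cQ}$ among the three factors. Each of the three convolutions is bounded by $r!$, which proves the claim.

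Our choice of $A$ gives $D\leq(y/2)^{\theta-\delta/4}$. By $\mathrm{D}(\theta)$ at $y$ and $y/2$, together with \eqref{eqn:sieve},
\begin{align*}
\sum_{y/2<p\leq y}~\sum_{n\mid p-1}\gamma(n)&=\frac{\pi(y)-\pi(y/2)}{4}\sum_d\frac{\nu(d)}{\varphi(d)}\sum_{d}\frac{\lambda^-(d)}{\varphi(d)}+O\Big(\frac{y}{(\log y)^{2r+3}}\Big)\\
&\gg\frac{y}{(\log y)^{2r+2}}.
\end{align*}
The inner sum on the left is the product of $\sum_{d\mid p-1}\nu(d)$ and $\sum_{d\mid p-1}\lambda'(d)$. The second factor is at most the indicator of $\gcd((p-1)/2,6\Pi)=1$. Hence there are $\gg y/(\log y)^{2r+2}$ pairs $(p,d)$ with
\[
y/2<p\leq y,\qquad \nu(d)>0,\qquad d\mid p-1,\qquad \gcd((p-1)/2,6\Pi)=1.
\]

Since $W$ has at most $3\cL$ prime factors, only $O(y/\cL)$ primes $p\leq y$ divide $W$ or are $1\pmod{\ell}$ for some $\ell\mid W$ with $\ell>z$. Each $p$ occurs in at most $2^A$ pairs, because $p-1$ has at most $A$ prime factors exceeding $\cL$, counted with multiplicity. Thus $\gg y/(\log y)^{2r+2}$ pairs remain in which $p\in\cP_2(W)$.

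The quotient $(p-1)/d$ takes at most $y/\cL^r$ values. Some value $m$ therefore occurs for $\gg\cL^r/(\log y)^{2r+2}$ distinct primes, and this number exceeds $y^{\theta-\delta}$. Let $P$ be the set of these primes. If $p\in P$, then $p-1$ divides $m\prod_{\ell\in\cQ}\ell^r$, whose logarithm is $O(\cL/\log\cL)$.
\end{proof}

The second lemma provides the auxiliary primes. Let $\fM$ be the set of $(\chi,t)\in\Omega$ such that $|t|\leq 10$ and the conductor of $\chi$ divides $12$.

\begin{lemma}
\label{lem:auxiliary}
Assume $\mathrm{Z}(\beta)$, and let $C=(3s_0+5)/(1-\beta)$. Let $Z\geq\cL$ and $Z^C\leq Y\leq x$, and let $W$ be a multiple of $6$ with at most $Z$ distinct prime factors.
\begin{enumerate}
\item For each $e\in\{2,4,6\}$, the set $\cP_e(W)$ meets the interval $(Y,Y+Y/Z]$.
\item Let $S=\cP_2(W)\cap(Y,2Y]$. Then $\sum_{p\in S}\log p\gg Y/\log Z$, and
\[
\Big|\sum_{p\in S}\chi(p)p^{it}\log p\Big|\leq\frac12\sum_{p\in S}\log p\qquad\text{for all }(\chi,t)\in\Omega\setminus\fM.
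\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=Z^3$, and let $\Pi$ be the product of the prime factors of $W$ in $[5,z]$. Let $(u,v)$ be $(11,12)$, $(5,24)$, or $(7,36)$ according as $e$ is $2$, $4$, or $6$. If $p\equiv u\pmod{v}$, then $(p-1)/e$ is an integer coprime to $6$. Such a prime lies in $\cP_e(W)$ exactly when $\gcd(p-1,\Pi)=1$, $p\nmid W$, and $p-1$ has no prime factor $\ell\mid W$ with $\ell>z$. Let $Y/Z\leq H\leq Y$. The primes in $(Y,Y+H]$ that fail one of the last two conditions contribute
\[
\ll Z(1+H/z)\cL=o(VH)
\]
to the sum of $\log p$, so only the first condition matters.

For $d\mid\Pi$ with $d\leq z^{s_0}$, let $u_d\pmod{vd}$ be the class that is $u\pmod{v}$ and $1\pmod{d}$. Let $(\chi,t)\in\Omega$, and let $f$ be the conductor of $\chi$. Orthogonality of the characters modulo $vd$ and Lemma \ref{lem:pnt} give
\begin{equation}
\label{eqn:progression}
\sum_{\substack{Y<p\leq Y+H\\ p\equiv u_d\pmod{vd}}}\chi(p)p^{it}\log p=\one_{f\mid vd}\,\frac{\chi(u_d)}{\varphi(vd)}\int_Y^{Y+H}\tau^{it}\,d\tau+O(Y^\beta\cL^3).
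\end{equation}
The sum of these errors over $d$ is $\ll Z^{3s_0+3}Y^\beta\leq Y/Z^2=o(VH)$. Taking $\chi$ trivial and $t=0$, we see from \eqref{eqn:sieve} that for either sign,
\begin{equation}
\label{eqn:sandwich}
\Big|\sum_{\substack{Y<p\leq Y+H\\ p\equiv u\pmod{v}}}\log p\sum_{d\mid p-1}\lambda^{\pm}(d)-\frac{VH}{\varphi(v)}\Big|\leq(0.01+o(1))\frac{VH}{\varphi(v)}.
\end{equation}
The lower bound sieve with $H=Y/Z$ proves (1). With $e=2$ and $H=Y$, it gives
\begin{equation}
\label{eqn:mass}
\sum_{p\in S}\log p\geq(0.99-o(1))\frac{VY}{4}.
\end{equation}

To estimate the twisted sum, replace the indicator of $\gcd(p-1,\Pi)=1$ by $\sum_{d\mid p-1}\lambda^+(d)$. By \eqref{eqn:sandwich}, this changes the sum by at most $(0.02+o(1))VY/4$. If $f\nmid 12\Pi$, then every main term in \eqref{eqn:progression} vanishes, and we are done. Otherwise, write $\chi=\chi_0\chi_1$, where $\chi_0$ has conductor dividing $12$ and $\chi_1$ is primitive of conductor $f_1\mid\Pi$. Since $\chi(u_d)=\chi_0(11)$ whenever $f_1\mid d$, we obtain
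\begin{equation}
\label{eqn:twisted}
\Big|\sum_{p\in S}\chi(p)p^{it}\log p\Big|\leq\frac{|K|}{4}\Big|\int_Y^{2Y}\tau^{it}\,d\tau\Big|+(0.02+o(1))\frac{VY}{4},\qquad K:=\sum_{f_1\mid d}\frac{\lambda^+(d)}{\varphi(d)}.
\end{equation}

If $f_1=1$, then $|t|>10$ because $(\chi,t)\notin\fM$. The integral then has modulus at most $0.3Y$, and $|K|\leq 1.01V$. If $f_1>1$, we bound the integral by $Y$ and observe that $K$ is the mean of $\chi_1(n)\sum_{d\mid n-1}\lambda^+(d)$ over $n\in(\mathbb{Z}/\Pi\mathbb{Z})^\times$. By \eqref{eqn:sieve}, this is within $V/100$ of the mean of $\chi_1(n)\one_{\gcd(n-1,\Pi)=1}$, which equals
\[
V\prod_{\ell\mid f_1}\frac{-1}{\ell-2}.
\]
Every $\ell\mid f_1$ is at least $5$, so $|K|\leq V/3+V/100$. In both cases, the right side of \eqref{eqn:twisted} is at most $0.37VY/4$. Comparison with \eqref{eqn:mass} proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flexible}]
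Since $(1-\beta)/\kappa=(\theta-\beta)/2$, we can fix $0<\delta<\epsilon/3$ so small that
\begin{equation}
\label{eqn:parameters}
\frac{1-\beta}{\kappa+\epsilon}\leq\eta-2\delta,\qquad\text{where}\quad\eta:=\frac{\theta-\beta}{2}-2\delta.
\end{equation}
Put $\alpha=\theta-2\delta$, and note that $\alpha-2\eta=\beta+2\delta$.

\medskip
\emph{The residue class.}
Let $n_0\equiv a\pmod{q}$ be an odd prime or a Carmichael number. In either case, $n_0$ is odd and squarefree, and $p-1\mid n_0-1$ for all $p\mid n_0$. Define
\begin{gather*}
g=\gcd(n_0,12q),\qquad b=n_0/g,\qquad g'=\lcm\{p-1\colon p\mid g\},\\
q'=\lcm(12,12q/g,g'),\qquad W=gq',\qquad X=x/g.
\end{gather*}
Since $n_0$ is squarefree and $g'\mid n_0-1$, we have $\gcd(b,q')=1$. Also, $g\leq 3\gcd(a,q)$, and $q'\leq 144q$ because $g'\leq g$. As $\kappa\geq 2$, the hypothesis \eqref{eqn:range} implies that
\begin{equation}
\label{eqn:sizes}
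W\leq x^2,\qquad X\geq x^{2/3}/3,\qquad qx/h\leq(3X)^{1/(\kappa+\epsilon)}.
\end{equation}
In particular, factors of size $x^{o(1)}$ are also of size $X^{o(1)}$.

If $b\equiv\pm1\pmod{12}$, set $e=2$. Otherwise, $b$ has a prime factor $\ell\equiv\pm5\pmod{12}$, and we set $e=\gcd(\ell-1,12)\in\{4,6\}$. In both cases,
\begin{equation}
\label{eqn:type}
e\mid\gcd(n_0-1,12),\qquad p\equiv\pm b\pmod{12}\quad\text{for all }p\in\cP_e(W),
\end{equation}
with a sign that does not depend on $p$.

\medskip
\emph{The primes.}
Let $y=\cL^A$ and $P$ be given by Lemma \ref{lem:supply}. Put $Y=y^C$, with $C$ as in Lemma \ref{lem:auxiliary}, and $J=\lceil(\log y)^2\rceil$. Let $k$ be the largest integer such that $(-1)^{k+J}$ is the sign in \eqref{eqn:type} and
\[
y^k(2Y)^{J+2}\leq X.
\]
Then $y^k=X^{1-o(1)}$ and $k\ll\cL/\log\cL$. Since $y^{\delta}\geq\cL^2$, we can choose disjoint subsets $P_1,\ldots,P_k$ of $P$, each of size at least $y^\alpha$. Write $F_i=F_{P_i}$, and define
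\[
\cE:=\Big\{(\chi,t)\in\Omega\colon\max_{1\leq i\leq k}|F_i(\chi,t)|>y^{-\eta}\Big\}.
\]
We have $y^{-2\eta}|P_i|\geq y^{\beta+2\delta}\geq y^\beta\cL^4$, so Theorem \ref{thm:density} shows that $\cE$ has measure at most $2ky^2$.

Apply Lemma \ref{lem:auxiliary}(2) with $Z=y$ and with $W_1=W\prod_{p\in P}p$ in place of $W$. Choose primes $p_1,p_1',\ldots,p_J,p_J'$ independently from $\cP_2(W_1)\cap(Y,2Y]$, with probability proportional to $\log p$, and set
\[
G(\chi,t):=\prod_{j=1}^J\frac{\chi(p_j)p_j^{it}+\chi(p_j')(p_j')^{it}}{2}.
\]
For $(\chi,t)\in\Omega\setminus\fM$, each factor has mean square at most $\frac14(2+2\cdot\frac14)=\frac58$. The expected value of $\int_{\cE\setminus\fM}|G|$ is therefore at most $2ky^2(5/8)^{J/2}=o(\cL^{-2})$. The probability that two of the chosen primes coincide is $O(J^2(\log y)^2/Y)=o(1)$. We may thus fix $2J$ distinct primes $p_j,p_j'$ for which
\begin{equation}
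\label{eqn:damping}
\int_{\cE\setminus\fM}|G|\leq\cL^{-2}.
\end{equation}

From now on, these primes are fixed. Probabilities and expectations refer to the random integer $m'$ formed by multiplying one prime from each $P_i$ and one prime from each pair $\{p_j,p_j'\}$, chosen uniformly and independently. Then
\[
2^{-k-J}y^k(2Y)^J\leq m'\leq y^k(2Y)^J.
\]
This range has logarithmic length at most $\cL$. Put $U=\cL^2$. By the pigeonhole principle, there is a number $\xi$ in the same range such that $0\leq\log(m'/\xi)\leq 1/U$ with probability at least $1/(2\cL U)$. The choice of $k$ gives
\[
(2Y)^2\leq X/\xi\leq 2^{k+J}y^2(2Y)^2=x^{o(1)}.
\]
The integer $W_2=W_1\prod_j p_jp_j'$ has at most $y$ prime factors. By Lemma \ref{lem:auxiliary}(1) with $Z=y$, there is a prime $p_0\in\cP_e(W_2)$ with $X/\xi<p_0\leq(1+1/y)X/\xi$. Set $m=p_0m'$. Then $m\equiv b\pmod{12}$ always, by the choice of the parity of $k$, and
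\begin{equation}
\label{eqn:position}
\mathbb{P}\Big(\Big|\log\frac{m}{X}\Big|\leq\frac{2}{U}\Big)\geq\frac{1}{2\cL U}.
\end{equation}

\medskip
\emph{Korselt's criterion.}
Let $P'=P\cup\{p_1,p_1',\ldots,p_J,p_J'\}$. Let $L$ be the least common multiple of $(p_0-1)/e$ and the numbers $(p-1)/2$ with $p\in P'$, and put $M=q'L$. Then $L=x^{o(1)}$ and $\gcd(L,W)=1$.

No prime in $P'\cup\{p_0\}$ divides $gM=WL$. Indeed, none divides $W$, by construction. A prime in $P$ exceeds $(p-1)/2$ for all $p\in P$, and it is coprime to the other numbers that define $L$ because it divides $W_1$. A prime $p_j$ or $p_j'$ exceeds $(p-1)/2$ for all $p\in P'$, and it is coprime to $(p_0-1)/e$ because it divides $W_2$. Finally, $p_0$ exceeds all of the numbers that define $L$. It follows that $gm$ is squarefree and composite, and that $\gcd(m,M)=1$.

Let $c\pmod{M}$ be the reduced class with $c\equiv b\pmod{q'}$ and $gc\equiv 1\pmod{L}$. Suppose that $m\equiv c\pmod{M}$, and put $n=gm$. Then
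\[
n\equiv n_0\pmod{12q},\qquad n\equiv n_0\equiv 1\pmod{g'},\qquad n\equiv 1\pmod{L}.
\]
The second congruence shows that $p-1\mid n-1$ for all $p\mid g$. The first congruence and \eqref{eqn:type} give $n\equiv 1\pmod{e}$, so $n\equiv 1\pmod{eL}$. Since $p-1\mid eL$ for all $p\mid m$, the integer $n$ is a Carmichael number congruent to $a\pmod{q}$.

\medskip
\emph{The count.}
Fix a smooth function $w\geq 0$ supported on $[-1,0]$ with integral $1$, and write $\widehat{w}(t)=\int w(u)\exp(-itu)\,du$. Put $T=Ux/h$. By \eqref{eqn:sizes},
\begin{equation}
\label{eqn:MT}
MT\leq X^{1/(\kappa+\epsilon)+o(1)}\leq x.
\end{equation}
If $w(T\log(m/X))\neq 0$, then $x-h<gm\leq x$. Each value of $m$ has probability at most $y^{-\alpha k}$. Consequently,
\begin{equation}
\label{eqn:count}
N(x,h;q,a)\gg\frac{y^{\alpha k}}{MT}\,\Sigma,\qquad\Sigma:=\varphi(M)T\cdot\E\Big[\one_{m\equiv c\pmod{M}}\,w\Big(T\log\frac{m}{X}\Big)\Big].
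\end{equation}

Since $m$ is coprime to $M$, we may identify each character modulo $M$ with the primitive character that induces it. Orthogonality and Fourier inversion give
\[
\Sigma=\frac{1}{2\pi}\sum_{\chi\pmod{M}}\overline{\chi}(c)\int_{\mathbb{R}}\widehat{w}\Big(\frac{t}{T}\Big)X^{-it}\Phi(\chi,t)\,dt,
\]
where
\[
\Phi(\chi,t):=\E[\chi(m)m^{it}]=\chi(p_0)p_0^{it}\,G(\chi,t)\prod_{i=1}^kF_i(\chi,t).
\]
Let $\omega(t)=(1+|t|/T)^{-4}$, so that $\widehat{w}(t/T)\ll\omega(t)$. We claim that
\begin{equation}
\label{eqn:claim}
\cR:=\sum_{\chi\pmod{M}}\int_{\{t\colon(\chi,t)\notin\fM\}}|\Phi(\chi,t)|\,\omega(t)\,dt\ll\cL^{-2}.
\end{equation}

Suppose that \eqref{eqn:claim} holds. Exactly four characters modulo $M$ have conductor dividing $12$. Each of them satisfies $\overline{\chi}(c)\Phi(\chi,t)=\Phi(1,t)$, because $m\equiv b\equiv c\pmod{12}$. For $|t|\leq 10$, we have $\widehat{w}(t/T)=1-|t|/U+O(1/U)$. For $10<|t|\leq U$, we have $\omega(t)\geq\frac{1}{16}$. Therefore,
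\begin{align*}
\Sigma&=\frac{4}{2\pi}\int_{-U}^{U}\Big(1-\frac{|t|}{U}\Big)X^{-it}\Phi(1,t)\,dt+O\Big(\frac1U+\cR\Big)\\
&=\frac{2U}{\pi}\,\E\bigg[\bigg(\frac{\sin(\frac{U}{2}\log\frac{m}{X})}{\frac{U}{2}\log\frac{m}{X}}\bigg)^2\bigg]+O(\cL^{-2}).
\end{align*}
The Fej\'er kernel inside the expectation is nonnegative, and it is at least $\frac12$ on the event in \eqref{eqn:position}. Hence $\Sigma\gg 1/\cL$. Inserting this into \eqref{eqn:count}, we find that
\[
N(x,h;q,a)\geq\frac{h}{qx}X^{\theta-2\delta-o(1)}.
\]
Since $X\geq x/(3\gcd(a,q))$ and $3\delta<\epsilon$, the theorem follows.

\medskip
\emph{Proof of the claim.}
We split $\cR$ into three parts. By \eqref{eqn:MT}, the range $|t|>x^2$ contributes $\ll MT^4x^{-6}\ll 1/x$. All remaining pairs $(\chi,t)$ lie in $\Omega$. Those in $\cE\setminus\fM$ contribute at most $\cL^{-2}$, by \eqref{eqn:damping} and the inequality $|\Phi|\leq|G|$.

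It remains to treat the pairs outside $\cE$. Let $j\geq 0$ be the largest integer with $y^j\leq MT$. Since $\kappa\geq 2$, the bound \eqref{eqn:MT} shows that $2j\leq k$. Put $H_1=F_1\cdots F_j$ and $H_2=F_{j+1}\cdots F_{2j}$. On $\Omega\setminus\cE$, we have
\[
|\Phi|\leq y^{-\eta(k-2j)}|H_1H_2|.
\]
We use the mean value theorem \cite[Thm 6.4]{Montgomery}, which states that for $T'\geq 1$,
\[
\sum_{\chi\pmod{M}}\int_{-T'}^{T'}\Big|\sum_{n\leq N}a_n\chi(n)n^{it}\Big|^2dt\ll(MT'+N)\sum_{n\leq N}|a_n|^2.
\]
Both $H_1$ and $H_2$ are Dirichlet polynomials of length at most $y^j\leq MT$. Because the sets $P_i$ are disjoint, the coefficients of each satisfy $\sum|a_n|^2\leq y^{-\alpha j}$. Summing over $T'=T,2T,4T,\ldots$ and applying the Cauchy--Schwarz inequality, we obtain
\[
\sum_{\chi\pmod{M}}\int_{\mathbb{R}}|H_1H_2|\,\omega(t)\,dt\ll MTy^{-\alpha j}.
\]
Recall that $\alpha-2\eta>\beta$, $y^j>MT/y$, and $y^k=X^{1-o(1)}$. The pairs outside $\cE$ thus contribute
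\[
\ll MT\,y^{-(\alpha-2\eta)j}\,y^{-\eta k}\leq(MT)^{1-\beta}X^{-\eta+o(1)}\leq X^{-2\delta+o(1)},
\]
by \eqref{eqn:MT} and \eqref{eqn:parameters}. This proves \eqref{eqn:claim}.
\end{proof}

\end{document}
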